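\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{\sc The exponent $17/13$ for the set $A(A+1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $p$ be a prime and let $A\subset F_p$ have fewer than $p^{1/2}$
elements. We prove that
$$
|A(A+1)|\ge |A|^{17/13+o(1)}.
$$
Garaev and Shen obtained this inequality with the exponent
$106/105,$ and the best previous exponent was $49/38.$ Our bound
also holds for finite sets of real or complex numbers. For real
numbers the best previous exponent was $75/58.$
\end{abstract}

\section{Introduction}

Let $p$ be a prime and let $F_p$ denote the field with $p$ elements.
The sum-product theorem of Bourgain, Katz and Tao~\cite{BKT} says
that a subset of $F_p$ of intermediate size cannot be nearly closed
under both addition and multiplication. A related principle is that
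an additive shift destroys multiplicative structure, so that the set
$$
A(A+1)=\{a(b+1):\, a,b\in A\}
$$
should be much larger than $A.$ In qualitative form this follows
from the work of Bourgain~\cite{B1}. Garaev and Shen~\cite{GS} gave
the explicit estimate $|A(A+1)|\ge|A|^{106/105+o(1)}$ for
$|A|<p^{1/2}.$

The exponent was raised to $57/56$ by Jones and
Roche-Newton~\cite{JRN}, to $6/5$ by Stevens and de
Zeeuw~\cite{SdZ} and, for $|A|<p^{1/4},$ to $11/9$ by
Warren~\cite{Wa}. Recently Lewko~\cite{Le} extended the
Szemer\'edi-Trotter theorem to arbitrary fields; for prime fields
see also Miao and Xie~\cite{MX}. With its help Zhi~\cite{Zh1}
reached the exponent $49/38=1.2894\ldots$ for $|A|<p^{1/2}.$ We
obtain $17/13=1.3076\ldots$ in the same range.

\begin{theorem}
\label{thm:main} There is an absolute constant $C$ such that every
set $A\subset F_p$ with $2\le|A|<p^{1/2}$ satisfies
$$
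|A(A+1)|\gg \frac{|A|^{17/13}}{(\log|A|)^{C}}.
$$
\end{theorem}

The proof compares two estimates for the fourth multiplicative
energy of the set of popular elements of $A(A+1)$
(Lemmas~\ref{lem:lower} and~\ref{lem:upper}). The argument
of~\cite{Zh1} uses incidences through the third-energy control of
Bloom~\cite{Bl}. We use this control too, together with a second
input: the large multiplicative energy of $A+1$ limits the number of
very popular ratios of $A$ (Lemma~\ref{lem:ratios}).

Garaev and Shen constructed, for each $N<p,$ a set of $N$ elements
with $|A(A+1)|\ll\sqrt{pN}.$ Taking $N$ close to $p^{1/2},$ one sees
that the exponent in Theorem~\ref{thm:main} cannot exceed $3/2.$ It
is natural to expect that $3/2$ is the true value. We have not been
able to prove or disprove this.

The method applies equally to two neighbouring problems.

\begin{theorem}
\label{thm:variants} Under the assumptions of
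Theorem~\ref{thm:main}, the same lower bound holds for $|A/(A+1)|$
and for $|AA|+|(A+1)(A+1)|.$
\end{theorem}

Here quotients with denominator zero are omitted. Finally, the
results are not confined to prime fields.

\begin{theorem}
\label{thm:fields} The bounds of Theorems~\ref{thm:main}
and~\ref{thm:variants} hold for every finite subset $A,$ $|A|\ge 2,$
of a field of characteristic zero. They hold in any field of
characteristic $p$ if $2\le|A|<p^{1/2}.$
\end{theorem}

In particular, $|A(A+1)|\ge|A|^{17/13+o(1)}$ for
$A\subset\mathbb{R}.$ In this case the earlier exponents were $5/4$
in~\cite{GS}, $24/19$ in~\cite{JRN}, $49/38$ in the work of Stevens
and Warren~\cite{SW} and, the best known to us,
$75/58=1.2931\ldots$ in the work of Zhi~\cite{Zh2}. In the other
direction, Roche-Newton, Schildkraut and Warren~\cite{RSW} found
arbitrarily large real sets with $|A(A+1)|\le|A|^{2-c},$ where $c>0$
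is absolute.

\section{Proof of Theorem~\ref{thm:main}}

After deleting $0$ and $-1$ we may suppose that $A$ and $A+1$ lie in
$F_p^*.$ We may also suppose that $N=|A|$ is large. Thus $N^2\le p.$
The notation $X\lesssim Y$ means that $X\ll Y(\log N)^{C}$ with an
absolute constant $C.$

We identify subsets of $F_p^*$ with their indicator functions. Norms
are taken with respect to counting measure, and convolution is
multiplicative: $(f*g)(z)=\sum_{xy=z}f(x)g(y).$ For $U\subset F_p^*$
put
$$
r_U(s)=(U*U^{-1})(s)=|U\cap sU|,\qquad E(U)=\sum_s r_U(s)^2.
$$
Let $\alpha(U)$ be the least number such that
$$
\|U*f\|_3\le\alpha(U)\|f\|_{3/2}\quad\text{for all } f.
$$
This quantity increases with $U,$ and $\alpha(U^{-1})=\alpha(U).$

Our only tool from incidence geometry is Lewko's
theorem~\cite[Theorem~1]{Le}.

\begin{lemma}
\label{lem:ST} In the plane over a field of characteristic $p,$ the
number of incidences between $m$ points and $n$ lines is
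$$
\ll (mn)^{2/3}+m+n+\frac{mn}{p}.
$$
In characteristic zero the same holds without the last term.
\end{lemma}

For a non-empty set $Y$ and a line $\ell$ write
$n_Y(\ell)=|\ell\cap(Y\times Y)|.$ Let $C_0$ be a large absolute
constant. If $C_0(1+|Y|^2/p)\le t\le|Y|,$ then by Lemma~\ref{lem:ST}
the number of lines with $n_Y(\ell)\ge t$ is
$\ll|Y|^4/t^3+|Y|^2/t\ll|Y|^4/t^3.$ Hence
\begin{equation}
\label{eqn:grid} \sum_{\ell:\ n_Y(\ell)\ge
C_0(1+|Y|^2/p)}n_Y(\ell)^3\ll|Y|^4\log(2|Y|).
\end{equation}

The next statement is a form of Bloom's decomposition~\cite{Bl},
which was carried over to positive characteristic in~\cite{Zh1}. We
include a proof.

\begin{lemma}
\label{lem:control} There are $U_0\subset A$ and $V_0\subset A+1$
with $|U_0|,|V_0|\ge N/4$ and $\alpha(U_0)\alpha(V_0)\lesssim N.$
\end{lemma}

\begin{proof}
By an atom we mean a function $(|X||Y|)^{-2/3}\,X*Y$ with non-empty
$X,Y\subset F_p^*.$ We first show that any two atoms $\varphi,\psi$
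satisfy
\begin{equation}
\label{eqn:atoms} \sum_{a\in A}\varphi(a)\psi(a+1)\ll 1.
\end{equation}
Let $J=\sum_{a\in A}(X*Y)(a)\,(Z*W)(a+1)$ and $M=|X||Y||Z||W|,$ where
we may take $|Y|\le|X|$ and $|Z|\le|W|.$ We need $J\ll M^{2/3}.$
Lemma~\ref{lem:ST}, applied to the points $(x,z)\in X\times Z$ and
the lines $wz=yx+1$ with $(y,w)\in Y\times W,$ gives
$$
J\ll M^{2/3}+|X||Z|+|Y||W|+M/p.
$$
We also have the trivial bound $J\le|Y||Z|\min\{|W|,|X|,N\}.$ If the
second, third or fourth term above is the largest, then $J^3$ is, up
to a constant, at most
$$
(|X||Z|)^2|Y||Z||W|,\qquad (|Y||W|)^2|X||Y||Z|,\qquad
(M/p)(N|Y||Z|)^2,
$$
respectively. None of these exceeds $M^2,$ which
proves~\eqref{eqn:atoms}.

For $1\le|T|\le N$ let $\alpha_0(T)\ge 1$ be the supremum of
$\sum_{t\in T}\varphi(t)$ over all atoms. A function $f\ge 0$ with
$\|f\|_{3/2}=1$ is majorized by $\sum_{i\ge 0}2^{-2i/3}X_i$ for some
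sets with $|X_i|\le 2^i,$ as one sees by ordering its values. By
duality, $\alpha(T)$ is the supremum of $\sum_{t\in T}(f*g)(t)$ over
pairs of such functions. Since $X*Y\le(|X||Y|)^{1/2},$ we get
$$
\alpha(T)\le\sum_{i,j\ge 0}\min\{\alpha_0(T),\,N2^{-(i+j)/6}\}
\lesssim\alpha_0(T).
$$

Let $U_0\subset A$ and $V_0\subset A+1$ minimize $\alpha_0$ among the
subsets with at least $N/4$ elements. If $T\subset A$ and
$|T|\ge N/4,$ some atom $\varphi$ has sum at least $\alpha_0(U_0)/2$
over $T.$ Ordering its values, we find $n\ge 1$ and $n$ elements of
$T$ at which $\varphi\gg\alpha_0(U_0)/(n\log N).$ Start with $T=A,$
remove these elements, and repeat until $|T|<N/4.$ This produces a
positive linear combination $\Phi$ of atoms, with sum of coefficients
$\lesssim N/\alpha_0(U_0),$ such that $\Phi\ge 1$ on at least $3N/4$
elements of $A.$ Construct $\Psi$ in the same way for $A+1.$
By~\eqref{eqn:atoms},
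$$
\frac N2\le\sum_{a\in A}\Phi(a)\Psi(a+1)\lesssim
\frac{N^2}{\alpha_0(U_0)\alpha_0(V_0)},
$$
and the lemma follows.
\end{proof}

For $H,L\ge 1$ define
$$
B_H(L)=HL^3\min\bigl\{L,\ 1+L^3\sqrt{H/N}\bigr\}.
$$
The following lemma bounds the number of popular ratios. It adapts
to our problem the collinear triples argument of Elekes and
Ruzsa~\cite{ER}, with two applications of the incidence theorem as
in Solymosi~\cite{Sol} and Xue~\cite{Xue}.

\begin{lemma}
\label{lem:ratios} Let $\theta=\pm1$ and $H,L\ge 1.$ Let
$T\subset U\subset F_p^*$ satisfy $|U|\le N,$ $-\theta\notin T$ and
$E(T+\theta)\ge N^3/H.$ Let $P\subset F_p^*,$ and suppose that for
each $a\in T$ there are at least $|P|/L$ elements $s\in P$ with
$as\in U.$ Then $|P|\lesssim B_H(L).$
\end{lemma}

\begin{proof}
Put $J=|P|;$ we may take $J\ge 1,$ and clearly $J\le NL.$ The ratios
$\lambda$ with $r_{T+\theta}(\lambda)<N/(2H)$ contribute at most
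$N^3/(2H)$ to $E(T+\theta).$ So there are a number $\tau\le N$ and a
set $\Lambda$ on which $r_{T+\theta}\ge\tau,$ such that
\begin{equation}
\label{eqn:tau} \tau\ge\frac{N}{2H},\qquad
|\Lambda|\tau^2\gtrsim\frac{N^3}{H}.
\end{equation}
If $\tau\le 4C_0L^2,$ then $J\le NL\ll HL^3$ and we are done. Assume
that $\tau>4C_0L^2.$ In particular, $J\le N^2.$

Let $X,Y$ be the sets $P^{-1},U,$ ordered so that $|X|\le|Y|.$ Then
$|X|\le\min\{J,N\}$ and $|X||Y|\le JN,$ and each $a\in T$ has at
least $J/L$ representations $a=xy$ with $x\in X,$ $y\in Y.$ To a
triple $(x,x',\lambda)\in X\times X\times\Lambda$ we assign the line
$$
\{(y,y'):\ x'y'+\theta=\lambda(xy+\theta)\}.
$$
Let $w(\ell)$ be the number of triples assigned to $\ell.$ Then
\begin{equation}
\label{eqn:wn} \sum_\ell w(\ell)=|X|^2|\Lambda|,\qquad \sum_\ell
w(\ell)n_Y(\ell)\ge|\Lambda|\tau J^2/L^2.
\end{equation}
The line contains the point $(-\theta/x,-\theta/x'),$ and this point
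together with the slope determines the triple. Thus
$w(\ell)\le n_{-\theta/X}(\ell).$ As $|X|^2\le p,$ it follows
from~\eqref{eqn:grid} that $\sum w^3\lesssim|X|^2|\Lambda|+|X|^4.$ By
H\"older's inequality,
$$
\|w\|_{3/2}^3\le\Bigl(\sum w\Bigr)^{3/2}\Bigl(\sum w^3\Bigr)^{1/2}
\lesssim|X|^4|\Lambda|^2+|X|^5|\Lambda|^{3/2}.
$$

The lines with $n_Y(\ell)<C_0(1+|Y|^2/p)$ contribute at most
$2C_0J^2|\Lambda|$ to the second sum in~\eqref{eqn:wn}, which is less
than half of it. To the other lines we apply H\"older's inequality
and~\eqref{eqn:grid}, obtaining
$$
\bigl(|\Lambda|\tau J^2/L^2\bigr)^3\lesssim
(JN)^4\bigl(|\Lambda|^2+|X||\Lambda|^{3/2}\bigr).
$$
In view of~\eqref{eqn:tau} this gives
$$
J^2\lesssim H^2L^6+|X|H^{3/2}N^{-1/2}L^6.
$$
If the first term dominates, then $J\lesssim HL^3.$ Otherwise the
inequalities $|X|\le J$ and $|X|\le\sqrt{JN}$ yield both
$J\lesssim H^{3/2}N^{-1/2}L^6$ and $J\lesssim HL^4.$
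\end{proof}

We also need a regularization, of the kind used by Rudnev and
Stevens~\cite{RS}. Call a function $\omega:[1,N]\to(0,\infty)$
\emph{admissible} if $\omega(t)/t$ is non-decreasing and
$\omega(t)/t^6$ is non-increasing. We put $\omega(0)=0.$

\begin{lemma}
\label{lem:reg} Let $U_0\subset F_p^*,$ $N/4\le|U_0|\le N,$ and let
three admissible functions be given. There is $U\subset U_0$ with
$|U|\ge N/8$ having the following property. For each of the three
functions $\omega$ there are $\Delta\in[1,N],$ a set $D$ and a
non-empty set $\Pi\subset\{(u,u')\in U^2:\,u'/u\in D\}$ such that
$$
\sum_s\omega(r_U(s))\lesssim\omega(\Delta)|D|,\qquad
\Delta|D|\lesssim|\Pi|,
$$
and each element of $U$ occurs in $\ll|\Pi|(\log N)^3/N$ pairs of
$\Pi.$
\end{lemma}

\begin{proof}
Write $\Omega(U)=\sum_s\omega(r_U(s)),$ and let $G(U)$ be the product
of the three quantities $\Omega(U).$ For non-empty $U\subset U_0$ we
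have $\omega(1)\le\Omega(U)\le N^8\omega(1).$ Put
$R=\lceil 24\log_2N\rceil$ and choose a non-empty $U\subset U_0$
minimizing $G(U)/|U|^R.$ Comparison with $U_0$ shows that
$|U|\ge|U_0|/2.$ If $U'\subset U$ and $|U'|\ge(1-1/R)|U|,$ then
$G(U')\ge G(U)/4.$ Since each $\Omega$ increases with the set, this
gives $\Omega(U')\ge\Omega(U)/4$ for all three functions.

For each power of two $\Delta\in[1,N]$ let
$D_\Delta=\{s:\,\Delta\le r_U(s)<2\Delta\},$ and let $\Pi_\Delta$ be
the set of pairs in $U^2$ with ratio in $D_\Delta.$ Thus
$|\Pi_\Delta|\le 2\Delta|D_\Delta|.$ Delete from $U$ every element
which, for some $\Delta,$ occurs in more than $2R^2|\Pi_\Delta|/|U|$
pairs of $\Pi_\Delta.$ At most $|U|/R$ elements are deleted. If $U'$
is the remaining set, then by admissibility
$$
\Omega(U)\le 4\Omega(U')\ll
\sum_\Delta\frac{\omega(\Delta)}{\Delta}\,
|\Pi_\Delta\cap(U'\times U')|.
$$
Choose $\Delta$ giving the largest term, and put $D=D_\Delta,$
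$\Pi=\Pi_\Delta\cap(U'\times U').$ Then
$$
\omega(\Delta)|D|\le\Omega(U)\ll
R\,\frac{\omega(\Delta)}{\Delta}|\Pi|\ll R\,\omega(\Delta)|D|.
$$
In particular $|\Pi_\Delta|\le 2\Delta|D|\ll R|\Pi|,$ and all the
assertions follow.
\end{proof}

We say that a set $U\subset F_p^*$ is \emph{$H$-regular} if
$N/8\le|U|\le N$ and the following two conditions hold.
\begin{itemize}
\item[(i)] For every $L\ge 1$ we have
$\#\{s:\,r_U(s)\ge N/L\}\lesssim B_H(L).$
\item[(ii)] For each $q\in\{4/3,\,3/2\}$ there are a set $D$ and a
non-empty set $\Pi\subset\{(u,u')\in U^2:\,u'/u\in D\}$ such that
$\|r_U\|_q\lesssim|\Pi|/|D|^{1-1/q}$ and each element of $U$ occurs
in $\lesssim|\Pi|/N$ pairs of $\Pi.$
\end{itemize}
Summing over the dyadic values of $r_U,$ we deduce from (i) that
\begin{equation}
\label{eqn:E4} \|r_U\|_4^4\lesssim N^4H,
\end{equation}
and that for any set $P$
\begin{equation}
\label{eqn:E3P} \sum_{s\in P}r_U(s)^3\lesssim
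N^3H\bigl(1+|P|^{1/2}(NH)^{-1/4}\bigr).
\end{equation}
For~\eqref{eqn:E3P} we have used
$\min\{|P|,B_H(L)\}\le HL^3+|P|^{1/2}H^{3/4}N^{-1/4}L^3.$

Let $T$ run over the subsets of $A$ with $|T|\ge N/(\log N)^4,$ and
define $H_1,H_2\ge 1$ by
\begin{equation}
\label{eqn:defH} \min_T E(T+1)=\frac{N^3}{H_1},\qquad
\min_T E(T)=\frac{N^3}{H_2}.
\end{equation}

\begin{lemma}
\label{lem:UV} There are an $H_1$-regular set $U\subset A$ and an
$H_2$-regular set $V\subset A+1$ with
$\alpha(U)\alpha(V)\lesssim N.$ Moreover,
\begin{equation}
\label{eqn:balance} H_1H_2^3\gtrsim N,\qquad H_1^3H_2\gtrsim N.
\end{equation}
\end{lemma}

\begin{proof}
Take $U_0,V_0$ from Lemma~\ref{lem:control}. Apply
Lemma~\ref{lem:reg} to $U_0$ and the admissible functions $t^{4/3},$
$t^{3/2}$ and $\omega(t)=1/B_{H_1}(N/t).$ The first two functions
give (ii) for the resulting set $U.$

Let $\Delta,D,\Pi$ correspond to the third function, and let $T$ be
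the set of elements which are the first entry of at least
$|\Pi|/(2N)$ pairs of $\Pi.$ These elements account for at least half
of $\Pi,$ so $|T|\gg N/(\log N)^3$ and $E(T+1)\ge N^3/H_1.$
Lemma~\ref{lem:ratios} applies with $\theta=1,$ $P=D$ and
$L=2N|D|/|\Pi|,$ where $1\le L\lesssim N/\Delta.$ It gives
$|D|\lesssim B_{H_1}(N/\Delta),$ and therefore
$\sum_s\omega(r_U(s))\lesssim 1.$ This implies (i) for $L\le N,$ and
for $L>N$ condition (i) is trivial. The set $V\subset V_0$ is obtained
in the same way with $\theta=-1.$

Finally, by H\"older's inequality and~\eqref{eqn:E4},
$$
N^3/H_2\le E(U)\le\|r_U\|_1^{2/3}\|r_U\|_4^{4/3}\lesssim
N^{8/3}H_1^{1/3}.
$$
This and the corresponding inequality for $V$
give~\eqref{eqn:balance}.
\end{proof}

We come to the two main estimates. For these we assume only that
$K,H_1,H_2\ge 1$ are numbers and $U,V$ are sets such that
\begin{equation}
\label{eqn:setting}
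\begin{gathered}
U\text{ is $H_1$-regular},\qquad V\text{ is $H_2$-regular},\\
\alpha(U)\alpha(V)\lesssim N,\qquad |UV|\le KN.
\end{gathered}
\end{equation}
Let $\varepsilon=(\log N)^{-C_1},$ where $C_1$ is a sufficiently
large absolute constant, and let
$$
S=\{x:\ (U*V)(x)\ge\varepsilon N/K\}
$$
be the set of popular products. Then
\begin{equation}
\label{eqn:popular} \#\{(u,v)\in U\times V:\ uv\notin
S\}\le\varepsilon N^2,\qquad S\lesssim\frac KN\,U*V.
\end{equation}
Both estimates use the inclusion of Katz and Koester~\cite{KK} and
count collisions by higher energies, following Schoen and
Shkredov~\cite{SS}. The point of the first is that only very popular
ratios can be responsible for the collisions, so that (i) applies
with a small $L.$

\begin{lemma}
\label{lem:lower} Assume~\eqref{eqn:setting} and $H_2\le H_1.$ Then
$$
N^6\lesssim N^5K^2H_1^{2/3}H_2^{1/3}+
N^{-1/2}(H_1H_2)^{3/4}\|r_S\|_4^4.
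$$
\end{lemma}

\begin{proof}
Put $U_d=\{u\in U:\,ud\in U\},$ so that $|U_d|=r_U(d).$ Call
$d\in U/U$ good if at least half of the pairs $(u,v)\in U_d\times V$
satisfy $uv\in S\cap d^{-1}S.$ By~\eqref{eqn:popular}, the sum of
$r_U(d)|V|$ over the other $d$ is at most $4\varepsilon N^3.$ For
good $d$ we have $|V|/2\le r_S(d)\le N^2.$ Hence there are
$\Delta\gg N$ and a set $D$ of good elements such that
$$
\Delta\le r_S(d)<2\Delta\quad(d\in D),\qquad
\sum_{d\in D}r_U(d)\gtrsim N^2.
$$
For $d\in D$ the Cauchy-Schwarz inequality gives
$$
r_U(d)^2N^2\ll\Delta\sum_s r_{U_d}(s)r_V(s).
$$
Let $L=C_2\Delta/N$ and $P=\{s:\,r_V(s)\ge N/L\}.$ The terms with
$s\notin P$ contribute at most $r_U(d)^2N^2/C_2$ to the right-hand
side. If the constant $C_2$ is large, then $L\ge 1$ and these terms
can be omitted. We sum over $d\in D$ and use the relations
$\sum_d r_{U_d}(s)=r_U(s)^2$ and
$\sum_{d\in D}r_U(d)^2\gtrsim N^4/|D|.$ The result is
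\begin{equation}
\label{eqn:trunc} N^6\lesssim\Delta|D|\sum_{s\in P}r_U(s)^2r_V(s).
\end{equation}

Put $y=L^3\sqrt{H_2/N}.$ Condition (i) for $V$ shows that
$|P|(NH_2)^{-1/2}\lesssim y(1+y).$ By H\"older's
inequality,~\eqref{eqn:E3P} and $H_2\le H_1,$
\begin{align*}
\sum_{s\in P}r_U(s)^2r_V(s)&\lesssim
N^3H_1^{2/3}H_2^{1/3}\bigl(1+|P|^{1/2}(NH_2)^{-1/4}\bigr)\\
&\lesssim N^3H_1^{2/3}H_2^{1/3}(1+y)\\
&\ll N^3H_1^{2/3}H_2^{1/3}+N^{-1/2}H_1^{2/3}H_2^{5/6}\Delta^3.
\end{align*}
We insert this in~\eqref{eqn:trunc}. It remains to note that
$\Delta|D|\le|S|^2\le K^2N^2,$ that $\Delta^4|D|\le\|r_S\|_4^4$ and
that $H_1^{2/3}H_2^{5/6}\le(H_1H_2)^{3/4}.$
\end{proof}

\begin{lemma}
\label{lem:upper} Assume~\eqref{eqn:setting}. Then
$$
\|r_S\|_4^4\lesssim N^{1/2}K^{16}H_1H_2.
$$
\end{lemma}

\begin{proof}
Put $\rho=\|r_U\|_{4/3}\|r_V\|_{4/3}.$ We shall bound each of
$\|r_S\|_4$ and $\rho$ in terms of the other.

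Convolution with $V$ has norm at most $N$ on $\ell^1.$ By the
Riesz-Thorin theorem its norm from $\ell^{4/3}$ to $\ell^2$ is at
most $N^{1/4}\alpha(V)^{3/4}.$ By duality the same bound holds for
convolution with $V^{-1}$ from $\ell^2$ to $\ell^4.$ As in
Cushman~\cite{Cu}, we use popularity in both factors of
$r_S=S*S^{-1},$ and get
$$
\|r_S\|_4\lesssim\frac{K^2}{N^2}\|V^{-1}*V*r_U\|_4\le
K^2N^{-3/2}\alpha(V)^{3/2}\|r_U\|_{4/3}.
$$
Multiplying by the same inequality with $U$ and $V$ interchanged, we
obtain
\begin{equation}
\label{eqn:Srho} \|r_S\|_4^2\lesssim K^4N^{-3/2}\rho.
\end{equation}

For the other direction, take $\Pi,D$ from (ii) for $U$ with $q=4/3,$
and take $\Pi',D'$ from (ii) for $V$ with $q=3/2.$ Let
$$
Q=\{(u,u',v,v')\in\Pi\times\Pi':\ uv,\,u'v,\,uv',\,u'v'\in S\}.
$$
A pair in $U\times V$ whose product lies outside $S$ excludes
$\lesssim|\Pi||\Pi'|/N^2$ quadruples. By~\eqref{eqn:popular} and the
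choice of $\varepsilon,$ we have $|Q|\ge|\Pi||\Pi'|/2.$

Let $\Xi$ be the set of pairs $\xi=(uv,u'v)$ arising from $Q.$ Each
of them lies in $S\times S$ and has ratio in $D,$ so
\begin{equation}
\label{eqn:Xi} |\Xi|\le\sum_{d\in D}r_S(d)\le|D|^{3/4}\|r_S\|_4.
\end{equation}
For $\xi\in\Xi$ let $m(\xi,e)$ be the number of quadruples in $Q$
with $(uv,u'v)=\xi$ and $v'/v=e.$ Put
$$
m(\xi)=\sum_e m(\xi,e),\qquad b(\xi)=\#\{e:\ m(\xi,e)>0\}.
$$
Two quadruples with the same $\xi$ and $e$ have the form
$(u,u',v,v')$ and $(us,u's,v/s,v'/s).$ Hence, by the Cauchy-Schwarz
inequality and~\eqref{eqn:E4},
\begin{equation}
\label{eqn:coll} \sum_{\xi\in\Xi}\frac{m(\xi)^2}{b(\xi)}\le
\sum_{\xi,e}m(\xi,e)^2\le\sum_s r_U(s)^2r_V(s)^2\lesssim
N^4(H_1H_2)^{1/2}.
\end{equation}

Next, let $a(\xi)$ be the number of triples
$(u,u',v)\in U\times U\times V$ with $(uv,u'v)=\xi.$ Condition (ii)
gives $m(\xi)\lesssim a(\xi)|\Pi'|/N.$ If $m(\xi,e)>0,$ then
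$e\in D',$ and both coordinates of $\xi$ remain in $S$ after
multiplication by $e.$ Therefore $\sum_\xi a(\xi)b(\xi)$ does not
exceed the number of $(u,u',v,e)\in U\times U\times V\times D'$ with
$uve,\,u've\in S.$ Grouping these by $z=ve,$ we find that
$$
\sum_{\xi\in\Xi}a(\xi)b(\xi)\le\sum_z(S*U^{-1})(z)^2\,(V*D')(z)
\le\|S*U^{-1}\|_3^2\,\|V*D'\|_3.
$$
By~\eqref{eqn:popular} we have $S*U^{-1}\lesssim(K/N)\,V*r_U.$ The
definition of $\alpha(V)$ now gives
\begin{equation}
\label{eqn:mb} \sum_{\xi\in\Xi}m(\xi)b(\xi)\lesssim
\frac{|\Pi'|K^2}{N^3}\,\alpha(V)^3\,\|r_U\|_{3/2}^2\,|D'|^{2/3}.
\end{equation}

By H\"older's inequality,
$$
|Q|^3=\Bigl(\sum_{\xi\in\Xi}m(\xi)\Bigr)^3\le|\Xi|\cdot
\sum_{\xi\in\Xi}\frac{m(\xi)^2}{b(\xi)}\cdot
\sum_{\xi\in\Xi}m(\xi)b(\xi).
$$
We substitute~\eqref{eqn:Xi}--\eqref{eqn:mb} and recall that
$$
|\Pi|/|D|^{1/4}\gtrsim\|r_U\|_{4/3},\qquad
|\Pi'|/|D'|^{1/3}\gtrsim\|r_V\|_{3/2}.
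$$
This leads to
$$
\|r_U\|_{4/3}^3\,\|r_V\|_{3/2}^2\lesssim
NK^2(H_1H_2)^{1/2}\alpha(V)^3\,\|r_U\|_{3/2}^2\,\|r_S\|_4.
$$
Multiply this by the same inequality with $U$ and $V$ interchanged.
The norms of order $3/2$ cancel, and we are left with
\begin{equation}
\label{eqn:rhoS} \rho^3\lesssim N^5K^4H_1H_2\,\|r_S\|_4^2.
\end{equation}
The lemma follows on cubing~\eqref{eqn:Srho} and
applying~\eqref{eqn:rhoS}.
\end{proof}

Lemmas~\ref{lem:lower} and~\ref{lem:upper} together show that
if~\eqref{eqn:setting} holds and $H_2\le H_1,$ then
\begin{equation}
\label{eqn:final} N^3\lesssim K^6H_1^2H_2\qquad\text{or}\qquad
N^6\lesssim K^{16}(H_1H_2)^{7/4}.
\end{equation}

We can now finish the proof of Theorem~\ref{thm:main}. Let
$|A(A+1)|=KN$ and define $H_1,H_2$ by~\eqref{eqn:defH}. For any
$T,T'\subset A$ the Cauchy-Schwarz inequality gives
\begin{equation}
\label{eqn:CS} |T|^2|T'|^2\le KN\sum_s r_T(s)r_{T'+1}(s)\le
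KN\sqrt{E(T)E(T'+1)}.
\end{equation}
Applying this to the minimizers in~\eqref{eqn:defH}, we get
$H_1H_2\lesssim K^2.$

The sets $U,V$ of Lemma~\ref{lem:UV} satisfy~\eqref{eqn:setting}.
Since~\eqref{eqn:balance} and~\eqref{eqn:setting} are symmetric, we
may assume that $H_2\le H_1.$ By~\eqref{eqn:balance},
$$
H_1^2H_2=(H_1H_2)^{5/2}(H_1H_2^3)^{-1/2}\lesssim K^5N^{-1/2}.
$$
Thus the first alternative in~\eqref{eqn:final} gives
$K\gtrsim N^{7/22}.$ The second gives $N^6\lesssim K^{39/2},$ that
is, $K\gtrsim N^{4/13}.$ As $7/22>4/13,$ in both cases
$$
|A(A+1)|\gtrsim N^{17/13}.
$$

\section{Proof of Theorem~\ref{thm:variants}}

We keep the conventions of the previous section, the numbers
$H_1,H_2$ from~\eqref{eqn:defH} and the sets $U,V$ from
Lemma~\ref{lem:UV}.

Suppose first that $|A/(A+1)|=KN.$ Inequality~\eqref{eqn:CS} remains
valid. Regularity and the quantity $\alpha$ are preserved by
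inversion, so the pair $U,V^{-1}$ satisfies~\eqref{eqn:setting}. The
concluding argument above applies to this pair and gives
$K\gtrsim N^{4/13}.$

Now let $|AA|+|(A+1)(A+1)|=KN.$ For $T\subset A$ both $E(T)$ and
$E(T+1)$ are at least $|T|^4/(KN),$ whence $H_1,H_2\lesssim K.$ Since
$\alpha(U)\alpha(V)\lesssim N,$ one of the sets $U,V,$ say $W,$ has
$\alpha(W)^2\lesssim N.$ This set is $H$-regular for some
$H\lesssim K,$ and $|WW|\le KN.$ So~\eqref{eqn:setting} holds for the
pair $W,W$ with both parameters equal to $H.$ By~\eqref{eqn:final},
either $N^3\lesssim K^9$ or $N^6\lesssim K^{39/2}.$ Again
$K\gtrsim N^{4/13}.$

\section{Proof of Theorem~\ref{thm:fields}}

All the functions used above can be taken finitely supported, so the
finiteness of the field played no role. Apart from the field axioms
we used only Lemma~\ref{lem:ST}, which holds over every field, and
the inequality $N^2\le p,$ which served to absorb the term $mn/p.$
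The proofs therefore apply without change to any field of
characteristic $p.$ In characteristic zero they apply with $1/p$
replaced by $0,$ and no restriction on $|A|$ is needed.

\end{document}
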